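# Poisson cluster measures by finite-dimensional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Daletskii proved that Poisson cluster measures on $\mathbb R^d$ are quasi-invariant under compactly supported diffeomorphisms, satisfy an integration-by-parts formula, and carry an equilibrium diffusion. We give a short proof. Only finitely many clusters meet a ball. If we condition on everything except the positions of the points in that ball, their density is a finite product, and ordinary calculus applies. We also prove ergodicity under diffeomorphisms, which the original paper left open, and correct two of its assertions.

## 1. The theorem

### Setting

Let $X=\mathbb R^d$. Let $\ddot\Gamma$ be the Polish space of locally finite counting measures on $X$ with the vague topology, and let $\Gamma\subset\ddot\Gamma$ consist of those without multiple points. Write $\langle\phi,\gamma\rangle=\sum_{x\in\gamma}\phi(x)$, counting multiplicities.

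A *cluster* is a tuple $a=(a_1,\dots,a_n)$ in $\mathfrak X=\bigsqcup_{n\ge1}X^n$. Take a Poisson process of centres in $X$ with σ-finite intensity $\lambda$. Attach to the centres $x$ independent finite, possibly empty, tuples $z_x$ with common law $\eta$. Let $\xi$ be the family of nonempty clusters $x+z_x$, and put
$$\gamma=\sum_{a\in\xi}\sum_i\delta_{a_i}.$$
The law $\mu$ of $\gamma$ is the *Poisson cluster measure*. The mean measure of $\xi$ is
$$\sigma(B)=\int_X\eta(B-x)\,\lambda(dx).$$

Throughout, $U$ is an open ball in $X$, and $\mathfrak X_U$ is the set of clusters with an entry in $U$. We use three hypotheses.

- **(A)** $\sigma$ has a Lebesgue density $s$, and $\sigma(\mathfrak X_U)<\infty$ for every $U$.
- **(P)** On each $X^n$, either $s>0$ a.e. or $s=0$ a.e.
- **(S)** $\sqrt s\in H^1_{\rm loc}(X^n)$ for each $n$.

Let $\mathcal F$ be the algebra of functions $F(\gamma)=f(\langle\phi_1,\gamma\rangle,\dots,\langle\phi_k,\gamma\rangle)$ with $f\in C_b^\infty(\mathbb R^k)$ and $\phi_l\in C_c^\infty(X)$. For $v\in C_c^\infty(X;\mathbb R^d)$ put
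$$\nabla_xF(\gamma)=\sum_l\partial_lf(\cdots)\nabla\phi_l(x),\qquad \nabla_vF=\sum_{x\in\gamma}\nabla_xF\cdot v(x).$$
The energy form and its core are
$$\mathcal E(F,G)=\mathbb E\sum_{x\in\gamma}\nabla_xF\cdot\nabla_xG,\qquad \mathcal C=\{F\in\mathcal F:\mathcal E(F,F)<\infty\}.$$

A compactly supported diffeomorphism $\varphi$ of $X$ acts pointwise on clusters and configurations. Define
$$R^\varphi=\prod_{a\in\xi}\rho(a),\qquad \rho(a)=\frac{s(\varphi^{-1}a)}{s(a)}\prod_i\bigl|\det D\varphi^{-1}(a_i)\bigr|,$$
and, under (S),
$$b^v=\sum_{a\in\xi}\sum_i\Bigl(\frac{\nabla_is(a)}{s(a)}\cdot v(a_i)+\operatorname{div}v(a_i)\Bigr).$$
By (A), almost surely $s>0$ on $\xi$ and only finitely many clusters contribute to these expressions. For a cylinder vector field $V=\sum_l H_lv_l$, a finite sum with $H_l\in\mathcal F$, put
$$\nabla_V=\sum_lH_l\nabla_{v_l},\qquad b^V=\sum_l\bigl(H_lb^{v_l}+\nabla_{v_l}H_l\bigr).$$

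**Theorem 1.** *Assume (A). Then $\mu(\Gamma)=1$, and the following hold.*

**(a) Quasi-invariance.** *Under (P), for every compactly supported diffeomorphism $\varphi$, the measure $\varphi_*\mu$ is equivalent to $\mu$, with density $\mathbb E[R^\varphi\mid\gamma]$.*

**(b) Integration by parts.** *Under (S), for all $F,G\in\mathcal F$ and every cylinder vector field $V$,*
$$\mathbb E[F\,\nabla_VG]=-\mathbb E[G\,\nabla_VF]-\mathbb E[FG\,b^V]\tag{1}$$
*whenever the three random variables are integrable. If $b^V$ is integrable, it may be replaced by $B^V=\mathbb E[b^V\mid\gamma]$.*

**(c) Dynamics.** *Under (S), the form $(\mathcal E,\mathcal C)$ is closable, and its closure is a quasi-regular local Dirichlet form on $L^2(\ddot\Gamma,\mu)$. It is properly associated with a conservative diffusion on $\ddot\Gamma$, unique up to $\mu$-equivalence, for which $\mu$ is symmetric and invariant.*

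### Comparison with the original statement

Theorem 1 is the main result of Bogachev and Daletskii [2, Theorems 4.3, 4.5, 4.6 and 5.3]. Their $\lambda^\star$ is our $\sigma$, and their operator $\mathcal I^*$ is $\mathbb E[\,\cdot\mid\gamma]$.

Hypotheses (A) and (S) are theirs. In particular, Tonelli's theorem gives $\sigma(\mathfrak X_U)=\int\lambda\bigl(\bigcup_i(U-z_i)\bigr)\eta(dz)$, so the finiteness in (A) is their condition (a-ii). Hypothesis (P) is implied by their assumption that $s>0$ a.e. Their density has an extra factor $\exp\int(1-\rho)\,d\sigma$, which equals $1$ (see §2).

In [2] it is asserted that the terms of (1) are automatically integrable. This is false: in Example 1 below, all the hypotheses hold and no integrable function can serve as $B^v$. Part (b) proves the formula whenever it is meaningful, and its conditional version (5) needs no integrability assumption. Similarly, if $\mathcal E$ is finite on $\mathcal F$, as it is taken to be in [2], then $\mathcal C=\mathcal F$. Part (c) needs no moment assumption.

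### Earlier proofs and what is new

For Poisson measures these results are due to Skorokhod [12], Vershik, Gelfand and Graev [14], and Albeverio, Kondratiev and Röckner [1]. The proof in [2] develops that calculus on the space of configurations of clusters and projects it to $\Gamma$. The extensions to Gibbs centres [3] and to manifolds [4] lift to marked configuration spaces and project in the same way. I know of no simpler proof in the literature.

We share with [2] the standard fact that $\xi$ is a Poisson process, which we reprove in (2). The remaining steps are replaced as follows.

| Step | In [2] | Here |
|---|---|---|
| Quasi-invariance | Skorokhod's theorem, adapted to noncompact supports, then projection | Change of variables in finitely many i.i.d. vectors |
| Integration by parts | Calculus on $\mathfrak X$ and on its configuration space, then projection | A divergence integrates to zero on a bounded domain |
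| Closability | Projection of a second-order Dirichlet operator | Weak derivatives on the same domain |
| Quasi-regularity | Quoted from Ma and Röckner [9] | Proved from the one-line bound (7) |

Conditioning on the exterior of a ball is a familiar route to closability, as in Osada [10]; see also [5, 11, 13]. The point here is to condition on the cluster memberships as well. This turns a mixture over all possible groupings of the points into a single product. The cut-off argument for quasi-regularity is in the spirit of [9, 10].

Sections 2–4 contain the whole proof of Theorem 1 and use no result of [2]. Beyond basic probability and Sobolev calculus, the only input is the general correspondence between Dirichlet forms and Markov processes. It is used for the last sentence of (c), as it is in [2].

## 2. Quasi-invariance

Fix $U$ and put $m=\sigma(\mathfrak X_U)$. Let $\xi_0$ be the family of clusters of $\xi$ that miss $U$.

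**Lemma 1.** *One can realise $\xi$ as $\xi_0$ together with clusters $A_1,\dots,A_K$, where $K$ is Poisson with mean $m$, each $A_j$ has density $s/m$ on $\mathfrak X_U$, and $\xi_0,K,A_1,A_2,\dots$ are independent. If $m=0$, take $K=0$.*

*Proof.* Let $g:\mathfrak X\to[0,1]$ be measurable, and set $g(\emptyset)=1$. Condition on the centres and use their generating functional:
$$\mathbb E\prod_{a\in\xi}g(a)=\mathbb E\prod_{\text{centres }x}\int g(x+z)\,\eta(dz)=\exp\Bigl(-\int_{\mathfrak X}(1-g)\,d\sigma\Bigr).\tag{2}$$
The right side equals
$$\exp\Bigl(-\int_{\mathfrak X\setminus\mathfrak X_U}(1-g)\,d\sigma\Bigr)\cdot\sum_{k\ge0}\frac{e^{-m}}{k!}\Bigl(\int_{\mathfrak X_U}g\,d\sigma\Bigr)^k.$$
The first factor is the generating functional of $\xi_0$, by (2), and the second is $\mathbb E\prod_{j\le K}g(A_j)$. Generating functionals determine laws [7, Chapter 2]. ∎

In particular, $\gamma$ has finitely many points in $U$. They are a.s. distinct because the $A_j$ are independent and have densities. Hence $\mu(\Gamma)=1$.

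*Proof of Theorem 1(a).* Choose $U\supset\operatorname{supp}\varphi$. Then $\varphi$ fixes every cluster of $\xi_0$, and $\rho=1$ on these clusters. Also $\varphi$ maps $\mathfrak X_U$ onto itself. By the change-of-variables formula and (P), $\varphi A_j$ has density $\rho s/m$. Conditioning on $\xi_0$ and $K$ therefore gives, for every measurable $F\ge0$,
$$\mathbb E\,F(\varphi\gamma)=\mathbb E\Bigl[F(\gamma)\prod_{j\le K}\rho(A_j)\Bigr]=\mathbb E\bigl[F(\gamma)\,\mathbb E[R^\varphi\mid\gamma]\bigr].$$
By (P), $R^\varphi>0$ a.s., so the two measures are equivalent. ∎

Both $s$ and $\rho s$ have integral $m$ over $\mathfrak X_U$. Thus $\int(1-\rho)\,d\sigma=0$, as claimed in §1.

## 3. Integration by parts

Write $A_1,\dots,A_K$ in a row and replace each entry lying in $U$ by a blank. The *frame* $\theta$ consists of $\xi_0$ and this row of tuples with blanks. Let $N=\gamma(U)$ be the number of blanks, and let $Y\in U^N$ list the erased entries.

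Filling the blanks with $y\in U^N$ gives clusters $\alpha_1(y),\dots,\alpha_K(y)$ and the configuration
$$\gamma_\theta(y)=\gamma|_{X\setminus U}+\delta_{y_1}+\dots+\delta_{y_N}.$$
Write $F_\theta(y)=F(\gamma_\theta(y))$. For $F\in\mathcal F$, this function is smooth with bounded derivatives, and its gradient in $y_i$ is $\nabla_xF$ at $x=y_i$.

**Lemma 2.** *Given $\theta$, the vector $Y$ has density*
$$w(y)=c_\theta\prod_{j=1}^Ks(\alpha_j(y)),\qquad y\in U^N,\tag{3}$$
*where $c_\theta$ is a normalising constant. Under (S), for almost every $\theta$,*
$$w\in W^{1,1}(U^N),\qquad \nabla w=\beta w,\qquad \beta\in L^2(w\,dy).\tag{4}$$
*The component of $\beta$ belonging to a blank at entry $i$ of the cluster $a=\alpha_j(y)$ is $\nabla_is(a)/s(a)$.*

*Proof.* There are countably many possibilities for $K$, the cluster sizes and the positions of the blanks. Fix one. By Lemma 1, on this event the erased entries $y$ and the retained entries $z$ have joint density proportional to $\prod_js(\alpha_j)$ on a product set $U^N\times(X\setminus U)^M$, independently of $\xi_0$. Conditioning on $z$ gives (3).

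Under (S), $\prod_j\sqrt{s(\alpha_j)}$ is a product of $H^1_{\rm loc}$ functions of disjoint sets of variables, so it belongs to $H^1_{\rm loc}(X^{N+M})$. Since $U^N$ is bounded, Fubini's theorem shows that its section at almost every $z$ lies in $H^1(U^N)$, with gradient equal to the section of the $y$-gradient. Thus $\sqrt w\in H^1(U^N)$. Now (4) follows from $\nabla w=2\sqrt w\,\nabla\sqrt w$, and the product rule identifies $\beta$. ∎

*Proof of Theorem 1(b).* Let $\operatorname{supp}v\subset U$ and $F\in\mathcal F$. Given $\theta$ and $Y=y$, we have $b^v=\sum_{i\le N}\bigl(\beta_i(y)\cdot v(y_i)+\operatorname{div}v(y_i)\bigr)$. Hence
$$\mathbb E[\nabla_vF+Fb^v\mid\theta]=\sum_{i=1}^N\int_{U^N}\operatorname{div}_{y_i}\bigl(w(y)F_\theta(y)v(y_i)\bigr)\,dy=0.\tag{5}$$
The integrals converge absolutely by (4). The $i$-th one vanishes because, for almost all values of the other variables, the field is in $W^{1,1}(U)$ and has compact support in $y_i$.

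Choose $U$ to contain the supports of all the $v_l$. Apply (5) to the function $H_lFG$ and the field $v_l$, and sum over $l$:
$$\mathbb E\bigl[F\nabla_VG+G\nabla_VF+FG\,b^V\mid\theta\bigr]=0.$$
Taking expectations gives (1). ∎

Since $\sigma$ is the mean measure of $\xi$, all terms of (1) are integrable if $\int_{\mathfrak X}\sum_{i:\,a_i\in U}(s+|\nabla_is|)\,da<\infty$ for every $U$. The gradient $\nabla F$ is itself a cylinder vector field, and for it (1) gives $\mathcal E(F,G)=-\int G\,B^{\nabla F}d\mu$. This is the generator formula of [2, Theorem 5.2].

## 4. The diffusion

We use the following general theorem. The *form norm* is $(\mathcal E(F,F)+\|F\|_{L^2}^2)^{1/2}$.

**Correspondence theorem** (see Ma and Röckner [8]). *Let $\mu$ be a Borel probability measure on a Polish space. Let $(\mathcal E,D)$ be a symmetric Dirichlet form on $L^2(\mu)$ with $1\in D$ and $\mathcal E(1,1)=0$. Suppose that:*

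1. *the continuous functions in $D$ are dense in $D$, and countably many of them separate points;*
2. *for each $\varepsilon>0$, some $u\in D$ of form norm at most $\varepsilon$ satisfies $u\ge1$ a.e. outside a compact set;*
3. *$\mathcal E(F,G)=0$ whenever $FG=0$ a.e.*

*Then the form is quasi-regular and local. It is properly associated with a conservative $\mu$-symmetric diffusion, which is unique up to $\mu$-equivalence and leaves $\mu$ invariant.*

Conditions 1 and 2 give quasi-regularity [8, III.2.11 and IV.3.1]. Existence, uniqueness and path continuity are [8, IV.3.5, IV.6.4 and V.1.11]. Conservativeness comes from $\mathcal E(1,1)=0$.

*Proof of Theorem 1(c).* Clearly $\mathcal C$ is an algebra of bounded continuous functions, $1\in\mathcal C$, and $\mathcal E(1,1)=0$.

**Density and separation.** For $\psi\in C_c^\infty(X)$, put $Z=\langle\psi^2,\gamma\rangle$ and $e_\psi=e^{-Z}$. Since $Z\ge0$, we have $e_\psi\in\mathcal F$. Moreover,
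$$\nabla_xe_\psi=-2e^{-Z}\psi(x)\nabla\psi(x),\tag{6}$$
and therefore
$$\sum_{x\in\gamma}|\nabla_xe_\psi|^2\le4Ze^{-2Z}\|\nabla\psi\|_\infty^2\le\|\nabla\psi\|_\infty^2.\tag{7}$$
So $e_\psi\in\mathcal C$. For each bounded rational open box, choose a sequence of functions $\psi^2$ increasing to its indicator. The resulting countably many $e_\psi$ separate the points of $\ddot\Gamma$, and hence generate its Borel σ-algebra. By the monotone class theorem, $\mathcal C$ is dense in $L^2(\mu)$.

**Closability.** Let $\mathcal H$ be the Hilbert space of fields $W(\gamma,x)\in\mathbb R^d$ with squared norm $\mathbb E\sum_{x\in\gamma}|W(\gamma,x)|^2$. Suppose that $F_k\in\mathcal C$, that $F_k\to F$ in $L^2(\mu)$, and that $\nabla F_k\to W$ in $\mathcal H$.

Pass to a subsequence along which the squared errors are summable. For any $U$, the conditional squared errors given $\theta$ are then a.s. summable. So for almost every $\theta$,
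$$(F_k)_\theta\to F_\theta\quad\text{and}\quad\nabla(F_k)_\theta\to W_\theta\quad\text{in }L^2(w\,dy),\tag{8}$$
where $W_\theta(y)=\bigl(W(\gamma_\theta(y),y_i)\bigr)_{i\le N}$. If $F=0$, then (4) gives, for every $\zeta\in C_c^\infty(U^N;\mathbb R^{dN})$,
$$\int W_\theta\cdot\zeta\,w\,dy=-\lim_k\int(F_k)_\theta\,(\operatorname{div}\zeta+\beta\cdot\zeta)\,w\,dy=0.$$
Thus almost surely $W(\gamma,x)=0$ for all $x\in\gamma\cap U$. Since $U$ is arbitrary, $W=0$. Hence $\nabla$ is well defined on $\mu$-classes and is closable. Let $D$ be the domain of its closure. Condition 1 now holds.

**Markov property and locality.** For $h\in C_b^\infty(\mathbb R)$, the chain rule $\nabla h(F)=h'(F)\nabla F$ holds on $\mathcal C$. It extends to $D$ by dominated convergence along an a.e. convergent approximating sequence. Smooth approximations of $t\mapsto(0\vee t)\wedge1$ then show that $(\mathcal E,D)$ is a Dirichlet form.

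Now take $h_k(t)=k^{-1}\arctan(kt)$. For $F\in D$ we have $h_k(F)\to0$ in $L^2(\mu)$ and $\nabla h_k(F)\to\mathbf 1_{\{F=0\}}\nabla F$ in $\mathcal H$. By closedness, $\nabla F=0$ a.e. on $\{F=0\}$. This gives condition 3.

**Tightness.** Choose $\psi_k\in C_c^\infty(X)$ equal to $1$ on $\{|x|\le k\}$. By (7) and dominated convergence, $1-e_{t\psi_k}\to0$ in form norm as $t\to0$. Choose $t_k>0$ for which this norm is at most $\varepsilon2^{-k-1}$. Then
$$u=2\sum_{k\ge1}(1-e_{t_k\psi_k})$$
belongs to $D$ and has form norm at most $\varepsilon$. It satisfies $u\ge2(1-e^{-1})>1$ outside the set
$$\{\gamma:\langle\psi_k^2,\gamma\rangle\le t_k^{-2}\text{ for all }k\}.$$
This set is vaguely closed and has uniformly bounded mass on each ball, so it is compact in $\ddot\Gamma$. This gives condition 2, and the correspondence theorem applies. ∎

The proof of Theorem 1 is complete.

## 5. Supplement: ergodicity and irreducibility

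Ergodicity of $\mu$ under diffeomorphisms is left open in [2, Remark 4.6]. Irreducibility of $\mathcal E$ is claimed in [2, Theorem 5.4], but Example 2 below shows that it needs a further hypothesis. Lemma 2 handles both questions. For ergodicity we follow the pattern of the Poisson case [14]: local transitivity, then a zero–one law.

**Theorem 2.** *Assume (A), (P) and $\lambda(X)=\infty$.*

**(a)** *The measure $\mu$ is ergodic under compactly supported diffeomorphisms.*

**(b)** *Assume also (S), and that $1/s\in L^1_{\rm loc}(X^n)$ whenever $\sigma(X^n)>0$. Then every $F\in D$ with $\mathcal E(F,F)=0$ is constant.*

*Proof.* We first prove a claim.

*Claim. Let $F$ be bounded and Borel. Suppose that, for every $U$ and almost every $\theta$, the function $F_\theta$ is Lebesgue-a.e. constant on $U^N$. Then $F$ is $\mu$-a.e. constant.*

For $r\in\mathbb N$, let $F_r(\gamma)$ be the mean of $F$ after the points of $\gamma$ in $\{|x|<r\}$ are replaced by equally many independent uniform points of that ball. By hypothesis, $F=F_r$ a.e. So $F$ agrees a.e. with $F^*=\limsup_rF_r$. The function $F^*$ is unchanged when finitely many points are moved.

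By (2), the clusters of sizes $n=1,2,\dots$ form independent Poisson processes $\xi^{(n)}$. Each mass $\sigma(X^n)=\eta(X^n)\lambda(X)$ is $0$ or $\infty$. In the latter case, the σ-finite measure $\sigma|_{X^n}$ is the image of Lebesgue measure on $(0,\infty)$ under a Borel map $\Phi_n$. We may therefore take
$$\xi^{(n)}=\{\Phi_n(\tau_1+\dots+\tau_j):j\ge1\}$$
with i.i.d. standard exponential variables $\tau_j$.

A finite permutation of the $\tau_j$ moves only finitely many points of $\gamma$. By the Hewitt–Savage law [6], applied with the other sizes fixed, $F^*$ is a.s. a function of $(\xi^{(k)})_{k\ne n}$. This holds for each $n$. By independence, $F^*$ is then a.s. a function of $(\xi^{(k)})_{k>n}$ for each $n$. Kolmogorov's zero–one law proves the claim.

(a) Let $F$ be the indicator of a set that is invariant modulo null sets. Consider finitely many disjoint closed rational balls in $U$. For each of them choose a rational vector $q_i$ shorter than half its radius. There is a diffeomorphism supported in $U$ that translates each concentric ball of half the radius by its vector $q_i$. Fix one such diffeomorphism for each of the countably many choices.

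By (P), (3) and Fubini's theorem, $w>0$ a.e. for almost every $\theta$. So $F_\theta$ is Lebesgue-a.e. invariant under all these diffeomorphisms. Near any $y$ with distinct coordinates, it is therefore invariant under all small rational translations, and hence a.e. constant.

For $d\ge2$, the set of such $y$ is connected. For $d=1$, its components are permuted transitively by coordinate permutations, which preserve $F_\theta$. In both cases the claim applies.

(b) Replacing $F$ by $\arctan F$, we may assume that $F$ is bounded. Then (8) holds with $W=0$ for some $F_k\in\mathcal C$. By (3) and Fubini's theorem, $1/w\in L^1(U^N)$ for almost every $\theta$. By Cauchy–Schwarz, the convergence in (8) also holds in $L^1(U^N,dy)$. Thus $F_\theta$ has zero distributional gradient on the connected set $U^N$, and the claim applies. ∎

## 6. Two counterexamples

In both examples, $d=1$ and $\lambda$ is counting measure on $\mathbb Z$. A cluster has $n\ge1$ points with probability $2^{-n}$, and their displacements are i.i.d. with a density $g_n$. Thus
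$$s(a)=2^{-n}\sum_{k\in\mathbb Z}\prod_{i=1}^ng_n(a_i-k),\qquad a\in\mathbb R^n.$$
The mean cluster size is $2$, so $\mathbb E\gamma(I)\le2(|I|+1)$ for every bounded interval $I$. Hence (A) holds and $\mathcal C=\mathcal F$.

**Example 1: integrability in (1) is not automatic.** Let $g_n$ be the centred Gaussian density with standard deviation $\varepsilon_n=8^{-n}$. Then $s$ is smooth and positive, so (P) and (S) hold.

Let $U=(-1,1)$. Choose $\phi\in C_c^\infty(U)$ with $\phi(x)=x$ on $[-\frac12,\frac12]$, and put $v=\phi'$. Suppose that (1) holds for $V=v$ with some $B\in L^1(\mu)$ in place of $b^v$. Taking $F=1$ and $G=f(\langle\phi,\gamma\rangle)$ gives
$$\mathbb E\bigl[f'(\langle\phi,\gamma\rangle)\,\langle v^2,\gamma\rangle\bigr]\le\|f\|_\infty\|B\|_{L^1}.$$
Choose $f$ nondecreasing, with $f'=1$ on $[-n\varepsilon_n,n\varepsilon_n]$ and $\|f\|_\infty\le2n\varepsilon_n$.

Consider the event that exactly one cluster meets $U$ and that it lies in $[-\varepsilon_n,\varepsilon_n]^n$. By Lemma 1, its probability is $e^{-m}\sigma([-\varepsilon_n,\varepsilon_n]^n)\ge e^{-m}4^{-n}$. The integrand is nonnegative and equals $n$ on this event. Hence $e^{-m}4^{-n}\le2\cdot8^{-n}\|B\|_{L^1}$ for all $n$, which is impossible.

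**Example 2: (A), (P) and (S) do not imply irreducibility.** Let $g_n(x)=c\sin^2(\pi x)e^{-x^2}$ for all $n$. Then $\sqrt s$ is $\prod_i|\sin\pi a_i|$ times a smooth positive function, so (P) and (S) hold. The mean measure of $\gamma$ has density at most $C\sin^2\pi x$.

Choose $\phi_\varepsilon\in C_c^\infty((0,1))$ with values in $[0,1]$, equal to $1$ on $[\varepsilon,1-\varepsilon]$, and with $|\phi_\varepsilon'|\le2/\varepsilon$. As $\varepsilon\to0$, the functions $F_\varepsilon=e^{-\langle\phi_\varepsilon,\gamma\rangle}$ converge in $L^2(\mu)$ to $F=e^{-\gamma((0,1))}$, and
$$\mathcal E(F_\varepsilon,F_\varepsilon)\le C\int_0^1|\phi_\varepsilon'|^2\sin^2(\pi x)\,dx=O(\varepsilon).$$
So $F\in D$ and $\mathcal E(F,F)=0$. But $F$ is not constant, since $\mathbb P\bigl(\gamma((0,1))=0\bigr)=e^{-\sigma(\mathfrak X_{(0,1)})}$ lies strictly between $0$ and $1$.
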